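\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\D}{\mathrm{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\Rbf}{\mathbf{R}}
\newcommand{\Ivis}{\mathfrak{I}_{\rm vis}}
\newcommand{\rr}{\operatorname{rank}_\Q}
\newcommand{\smin}{\smallsetminus}

\begin{document}
\title[Definability of Inertia/Decomposition Groups]{A Direct Proof of the Definability of\\ Minimized Inertia/Decomposition Groups}
\author{Claude}
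\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Topaz's theorems on the first-order definability of minimized inertia and decomposition groups in terms of commuting-liftable pairs.
The valuations are written down directly, without the main theorem of C-pairs or the existence theorem of the theory of rigid elements.
The proof also lowers the level needed to detect valuations modulo $\ell^n$ from an exponential function of $n$ to $4n-3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{local theory} in birational anabelian geometry asks how the valuations of a field can be read off from its Galois groups.
In an abelian-by-central Galois group, the available clue is that inertia elements commute with decomposition elements.
The difficulty lies in the converse, where a valuation ring has to be produced from a commutation relation.

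Two methods for doing this have been developed.
One is the theory of \emph{rigid elements} of {\sc Ware} \cite{Ware} and {\sc Arason-Elman-Jacob} \cite{AEJ}, which {\sc Efrat} \cite{Efrat} applied to Milnor K-theory and {\sc Efrat-Min\'a\v{c}} \cite{EM} applied to small Galois groups.
The other is the theory of \emph{commuting pairs} of {\sc Bogomolov} \cite{Bog} and {\sc Bogomolov-Tschinkel} \cite{BT}, which reads commutation as a collinearity condition.
{\sc Topaz} \cite[Theorem 3]{CL} combined the two in his ``Main Theorem of C-pairs.''
From it he deduced in \cite{Top} that the minimized inertia and decomposition groups of \emph{visible} valuations are first-order definable.
Shorter accounts of this circle of ideas are given in \cite[\S2]{Coh} for the coefficients $\Z/\ell$ and $\Z_\ell$, and in \cite[\S3]{Dep} for rational coefficients.
These are the simplest treatments known to us, and they too rest on a version of the Main Theorem of C-pairs.
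Its proof is an induction over configurations in a plane, followed by an appeal to \cite[Theorem 2.16]{AEJ}.
To obtain definability, one applies it twice and then compares the two resulting valuations.

This paper proves the four main theorems of \cite{Top} without any of those steps.
Their hypotheses provide two elements which do \emph{not} commute, and this failure is witnessed by an element $t$ of the field.
In \cite{Top} the failure serves to reach a contradiction.
Here we use $t$ to build the valuation.
A single identity, which compares an element $x$ with the three points $0,1,t$, singles out a set $S$ of ``small'' elements and shows that $tS=S$ (Lemma \ref{lem:four}).
Perturbing a witness by a small element gives another witness, and it follows in a few lines that the additive group generated by $S$ is a valuation ideal (Lemma \ref{lem:key}).
The argument is the same for all primes $\ell$, all levels $n$ and all characteristics.
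It does not reprove the Main Theorem of C-pairs, which also covers situations with no witness.

Several ingredients are borrowed.
The set $S$, and the idea of describing a valuation ring by multipliers, come from the theory of rigid elements \cite{Ware,AEJ}.
The use of collinearity relations among differences of field elements goes back to \cite{Bog,BT}.
The cancellation principle and the elementary facts in \S\ref{sec:decomp} are from \cite{CL,Top}.
The formal deductions in \S\ref{sec:proofs} and \S\ref{sec:qd} are shortened versions of those in \cite{Top}, the latter going back to {\sc Pop} \cite{Pop}.
We include proofs of all of these.
Small perturbations of Steinberg relations also occur in recent work of {\sc Pstr\k{a}gowski} \cite[\S2]{Pst}, who constructs valuations topologically from finite-dimensional indecomposable summands of Milnor K-theory.

\subsection{Minimized Galois Theory}

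Our notation follows \cite{Top}.
Fix a prime $\ell$, let $\Nbar=\{1,2,\ldots,\infty\}$, and put $\Lambda_m=\Z/\ell^m$ for finite $m$ and $\Lambda_\infty=\Z_\ell$.
The {\bf $\ell^m$-minimized Galois group} of a field $K$ is the pro-$\ell$ group
\[ \gfrak^m(K):=\operatorname{Hom}(K^\times,\Lambda_m). \]
Two elements $\sigma,\tau$ of this group form a {\bf C-pair} if
\[ \sigma(x)\tau(1-x)=\sigma(1-x)\tau(x) \quad\text{for all } x\in K\smin\{0,1\}. \]
See \cite{TopI} for the translation of this condition into commutation in Galois groups.
A {\bf C-set} is a subset in which any two elements form a C-pair.
We write $\Sigma^\perp\subset K^\times$ for the common kernel of the elements of $\Sigma\subset\gfrak^m(K)$.
For $n\le m$, a subscript $n$ denotes reduction along $\Lambda_m\to\Lambda_n$, and $\sigma'\in\gfrak^m(K)$ is an {\bf $m$-lift} of $\sigma\in\gfrak^n(K)$ if $\sigma'_n=\sigma$.

The notation $\mu_{2\ell^N}\subset K$ means that $X^{2\ell^m}-1$ splits in $K$ for every finite $m\le N$; any characteristic is allowed.
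In that case $-1$ is an $\ell^m$-th power for all such $m$.
Hence all elements of $\gfrak^m(K)$, for $m\le N$, vanish at $-1$.
We use this without further comment.

\subsection{Visible Valuations}

For a valuation $v$ of $K$, possibly trivial, let $\Oc_v$, $\mf_v$, $vK$ and $Kv$ be its ring, maximal ideal, value group and residue field.
Put $U_v=\Oc_v^\times$ and $U_v^1=1+\mf_v$.
The {\bf minimized inertia} and {\bf decomposition groups} of $v$ are
\[ \I_v^m:=\operatorname{Hom}(K^\times/U_v,\Lambda_m)\ \subset\ \D_v^m:=\operatorname{Hom}(K^\times/U_v^1,\Lambda_m). \]
One calls $v$ {\bf $n$-visible} if:
\begin{enumerate}
\item[(V1)] The only $\ell$-divisible convex subgroup of $vK$ is $0$.
\item[(V2)] $\gfrak^n(Kv)$ is not a C-set.
\item[(V3)] Every valuation $w$ of $Kv$ with $\D_w^n=\gfrak^n(Kv)$ has $\I_w^n=0$.\footnote{The arXiv text of \cite{Top} prints $\I_v$ in this condition. Its proofs use $\I_w$, as we do.}
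\end{enumerate}
Let $\Ivis^n(K)$ be the union of the groups $\I_v^n$ over all $n$-visible $v$.

\subsection{The Cancellation Principle}

In all that follows, including the four theorems, $n,N\in\Nbar$ and the field $K$ are assumed to satisfy
\begin{equation}\label{eq:standing}
N\ge 4n-3 \quad\text{and}\quad \mu_{2\ell^N}\subset K,
\end{equation}
where $N=\infty$ if $n=\infty$.
The bound on $N$ enters through the following observation.

\begin{fact}\label{fact:cancel}
Let $c\in\Lambda_N$ be a product of at most three elements, each with non-zero image in $\Lambda_n$.
If $a,b\in\Lambda_N$ and $ca=cb$, then $a_n=b_n$.
\end{fact}
\begin{proof}
If $N=\infty$, then $\Lambda_N$ is a domain.
Otherwise $c$ has $\ell$-adic order at most $3n-3\le N-n$.
\end{proof}

In \cite{Top} the theorems below are proved for $N\ge\Rbf(n)$, where $\Rbf(\infty)=\infty$ and
\[ \Rbf(n)=2\big((6\ell^{3m-2}-7)(m-1)+3m-2\big)-1 \quad\text{with } m=6n-5. \]
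Since $\Rbf(n)\ge 6n-5\ge 4n-3$, our statements contain those of loc.cit.
For $\ell=n=2$, for example, the bound drops from $37{,}748{,}689$ to $5$.
No bound below $2n-1$ is possible; see Remark \ref{rem:lower}.

\subsection{Main Theorems -- Defining Inertia}

\begin{maintheorem}\label{thm:elements}
An element $\sigma\in\gfrak^n(K)$ lies in $\Ivis^n(K)$ if and only if there are $\tau_1,\tau_2\in\gfrak^n(K)$, not forming a C-pair, and $N$-lifts $\sigma',\tau_1',\tau_2'$ of $\sigma,\tau_1,\tau_2$ for which $(\sigma',\tau_1')$ and $(\sigma',\tau_2')$ are C-pairs.
\end{maintheorem}

Thus $\Ivis^n(K)$ is definable without parameters in the two-sorted structure given by $\gfrak^N(K)$ and $\gfrak^n(K)$, their C-pair relations, and the reduction map.

\begin{maintheorem}\label{thm:subsets}
For a subset $\Sigma\subset\gfrak^n(K)$, the following are equivalent:
\begin{enumerate}
\item $\Sigma\subset\I_v^n$ for some $n$-visible valuation $v$.
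\item For suitable $\tau_1,\tau_2\in\gfrak^n(K)$:
\begin{enumerate}
\item any two elements of $\Sigma$ have $N$-lifts which form a C-pair;
\item $\tau_1,\tau_2$ do not form a C-pair;
\item for each $\sigma\in\Sigma$, one can choose $N$-lifts $\sigma',\tau_1',\tau_2'$ of $\sigma,\tau_1,\tau_2$ so that $(\sigma',\tau_1')$ and $(\sigma',\tau_2')$ are C-pairs.
\end{enumerate}
\end{enumerate}
The equivalence remains true if condition {\rm (a)} is omitted.
\end{maintheorem}

\subsection{Main Theorem -- Defining Decomposition}

Two sets are attached to a subset $\Sigma\subset\gfrak^n(K)$.
They play the roles of its centralizer and its center.
\begin{enumerate}
\item An element $\tau\in\gfrak^n(K)$ lies in $\D^N_n(\Sigma)$ if, for each $\sigma\in\Sigma$, there are $\tau_1,\tau_2\in\gfrak^n(K)$, not forming a C-pair, and $N$-lifts $\sigma',\tau',\tau_1',\tau_2'$ of $\sigma,\tau,\tau_1,\tau_2$ such that $\sigma'$ forms a C-pair with each of $\tau',\tau_1',\tau_2'$.
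\item An element $\sigma\in\Sigma$ lies in $\I^N_n(\Sigma)$ if it has an $N$-lift $\sigma'$ such that every $\tau\in\Sigma$ has an $N$-lift forming a C-pair with $\sigma'$.
\end{enumerate}

\begin{maintheorem}\label{thm:decomposition}
Let $\Sigma\subset\gfrak^n(K)$, and put $D=\D^N_n(\Sigma)$ and $I=\I^N_n(D)$.
\begin{enumerate}
\item If $\Sigma$ satisfies the conditions of Theorem \ref{thm:subsets}, then $\Sigma\subset I$, and $(I,D)=(\I_v^n,\D_v^n)$ for some $n$-visible valuation $v$.
\item If $v$ is $n$-visible, $\Sigma\subset\I_v^n$, and no non-zero convex subgroup of $vK$ lies in $v(\Sigma^\perp)$, then $(I,D)=(\I_v^n,\D_v^n)$.
\end{enumerate}
\end{maintheorem}

\subsection{Quasi-Divisorial Valuations}

Let $K$ be a function field of transcendence degree $d$ over an algebraically closed field $k$.
A valuation $v$ of $K$ is {\bf quasi-divisorial} if it satisfies (V1), $vK/vk\cong\Z$, and $\trdeg(Kv|kv)=d-1$.

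\begin{maintheorem}\label{thm:qd}
Suppose that $K|k$ is as above with $d\ge2$.
For subsets $I\subset D\subset\gfrak^n(K)$, the following are equivalent:
\begin{enumerate}
\item For suitable $\sigma_1,\ldots,\sigma_{d-1}\in\gfrak^n(K)$:
\begin{enumerate}
\item the conditions of Theorem \ref{thm:subsets} hold for $\{\sigma_1,\ldots,\sigma_{d-1}\}$;
\item the $\sigma_i$ generate a pro-$\ell$ group of rank $d-1$;
\item $D=\D^N_n(\{\sigma_1\})$ and $I=\I^N_n(D)=\Lambda_n\cdot\sigma_1$.
\end{enumerate}
\item $(I,D)=(\I_v^n,\D_v^n)$ for some quasi-divisorial valuation $v$ of $K|k$.
\end{enumerate}
\end{maintheorem}

\section{Minimized Decomposition Theory and C-pairs}\label{sec:decomp}

We begin with the easy direction, from valuations to C-pairs.
For $\sigma\in\D_v^m$, let $\sigma_v\in\gfrak^m(Kv)$ be its restriction to $U_v/U_v^1=Kv^\times$.

\begin{lemma}\label{lem:easy}
Let $v$ be a valuation of $K$, and let $m\le N$.
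\begin{enumerate}
\item The map $\D_v^m\to\gfrak^m(Kv)$, $\sigma\mapsto\sigma_v$, is surjective with kernel $\I_v^m$.
\item Elements $\sigma,\tau\in\D_v^m$ form a C-pair if and only if $\sigma_v,\tau_v$ do.
\item One has $\I_v^n\subset\I^N_n(\D_v^n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For finite $m$ the ring $\Lambda_m$ is self-injective.
So if $B\subset A$ are multiplicative abelian groups, any homomorphism $B\to\Lambda_m$ which vanishes on $B\cap A^{\ell^m}$ extends to $A$.

\medskip\noindent\emph{Proof of (1).}
The kernel is $\I_v^m$ by definition.
Take $A=K^\times/U_v^1$ and $B=Kv^\times$.
As $A/B=vK$ is torsion-free, $B\cap A^{\ell^m}=B^{\ell^m}$, which gives surjectivity for finite $m$.
An inverse limit of surjections of compact groups is surjective, so the case $m=\infty$ follows.

\medskip\noindent\emph{Proof of (2).}
If $x$ and $1-x$ are both units, the C-pair identity at $x$ is the identity for $\sigma_v,\tau_v$ at the residue of $x$.
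Every element of $Kv\smin\{0,1\}$ is such a residue.
For any other $x$, one of $x$, $1-x$, $(x-1)/x$ lies in $U_v^1$, and the identity at $x$ is automatic.

\medskip\noindent\emph{Proof of (3).}
By (2), every element of $\I_v^N$ forms a C-pair with every element of $\D_v^N$.
It therefore suffices to lift homomorphisms $A\to\Lambda_n$ to $\Lambda_N$, for $A=K^\times/U_v$ and $A=K^\times/U_v^1$.
We do so one level at a time, passing to the limit if $N=\infty$.
Let $n\le m<N$ and $\sigma:A\to\Lambda_m$.
If $a\in A$ and $a^\ell=1$, then $a$ is trivial in the first case, and lies in $Kv^\times$ in the second.
Since $X^{\ell^{m+1}}-1$ splits in $Kv$, such an $a$ is an $\ell^m$-th power, so $\sigma(a)=0$.
Hence $a^\ell\mapsto\ell\cdot\sigma(a)$ is a well-defined homomorphism $A^\ell\to\Lambda_{m+1}$.
It vanishes on $A^{\ell^{m+1}}$, and any extension of it to $A$ lifts $\sigma$.
\end{proof}

\begin{lemma}\label{lem:visible}
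Conditions {\rm (V2)} and {\rm (V3)} are respectively equivalent to:
\begin{enumerate}
\item[\rm (V2$'$)] $\D_v^n$ is not a C-set.
\item[\rm (V3$'$)] Every refinement $u$ of $v$ with $\D_u^n=\D_v^n$ has $\I_u^n=\I_v^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first equivalence follows from Lemma \ref{lem:easy}(1),(2).
The refinements of $v$ are the compositions $u=w\circ v$ with $w$ a valuation of $Kv$, and $U_u,U_u^1$ are the preimages of $U_w,U_w^1$ in $U_v$.
Thus $\I_u^n,\D_u^n$ are the preimages of $\I_w^n,\D_w^n$ under the surjection $\D_v^n\to\gfrak^n(Kv)$.
This gives the second equivalence.
\end{proof}

\section{Valuative Subsets}\label{sec:valuative}

In this section we fix $\tau_1,\tau_2\in\gfrak^n(K)$ which do not form a C-pair.
Let $Z=Z(\tau_1,\tau_2)$ be the set of those $\sigma\in\gfrak^n(K)$ for which there are $N$-lifts $\sigma',\tau_1',\tau_2'$ of $\sigma,\tau_1,\tau_2$ making $(\sigma',\tau_1')$ and $(\sigma',\tau_2')$ C-pairs.
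All three lifts may depend on $\sigma$.
We will show that each subset of $Z$ is \emph{valuative}, meaning that it lies in some $\I_v^n$.

\subsection{Witnesses and Small Elements}

The set of {\bf witnesses}
\[ W:=\{t\in K\smin\{0,1\}\ :\ \tau_1(t)\tau_2(1-t)-\tau_1(1-t)\tau_2(t)\ne0\} \]
is non-empty.
It is stable under $t\mapsto 1-t$ and $t\mapsto 1/t$, because each substitution only changes the sign of the displayed determinant.
For $\sigma\in\gfrak^n(K)$, the set of {\bf $\sigma$-small elements} is
\[ S_\sigma:=\{x\in K\smin\{0,1\}\ :\ \sigma(x)\ne0,\ \sigma(1-x)=0\}. \]
Note that $S_\sigma$ depends only on $\sigma$, and not on $\tau_1,\tau_2$ or on any lifts.

\begin{lemma}[Four-Point Lemma]\label{lem:four}
Let $\sigma\in Z$, with lifts $\sigma',\tau_1',\tau_2'$ as in the definition of $Z$.
\begin{enumerate}
\item If $x\in K^\times$ and $\sigma(x)\ne0$, then $x\in S_\sigma$ or $1/x\in S_\sigma$.
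\item One has $t\cdot S_\sigma=S_\sigma$ for every $t\in W$.
\item If $\tau'\in\gfrak^N(K)$ forms a C-pair with $\sigma'$, then $\tau'_n$ vanishes on $1-S_\sigma$.
In particular, $\tau_1$ and $\tau_2$ vanish on $1-S_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Psi=(\tau_1',\tau_2'):K^\times\to\Lambda_N^2$, so that
\begin{equation}\label{eq:cpair}
\sigma'(y)\Psi(1-y)=\sigma'(1-y)\Psi(y) \quad\text{for all } y\ne0,1.
\end{equation}
Let $t\in W$ and $\delta=\det(\Psi(t),\Psi(1-t))$; thus $\delta_n\ne0$.
By Cramer's rule, $\delta$ annihilates both coefficients of any linear relation between $\Psi(t)$ and $\Psi(1-t)$.
Taking $y=t$ in \eqref{eq:cpair}, we find that $\delta\sigma'$ vanishes at $t$ and at $1-t$.
So it vanishes on all differences of the three points
\[ p_0=0,\qquad p_1=1,\qquad p_2=t. \]
Moreover $\sigma(t)=0$, by Fact \ref{fact:cancel}.

Now let $x\in K^\times$ satisfy $\sigma(x)\ne0$.
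Then $x$ is none of the $p_i$, and we may put
\[ r_i=\delta\sigma'(x-p_i),\qquad X_i=\Psi(x-p_i). \]
For $i\ne j$, take $y=(x-p_i)/(p_j-p_i)$ in \eqref{eq:cpair}, so that $1-y=(x-p_j)/(p_i-p_j)$.
After multiplying by $\delta$ and rearranging, we get
\begin{equation}\label{eq:edge}
r_iX_j-r_jX_i=(r_i-r_j)\,\Psi(p_i-p_j).
\end{equation}
In $\Lambda_N$, one of $r_0,r_1,r_2$ divides the other two.
Call it $r$, and write $r_i=ra_i$ with one of the $a_i$ equal to $1$.
Multiply \eqref{eq:edge} by $a_k$ and sum over the cyclic permutations $(i,j,k)$ of $(0,1,2)$.
The left-hand sides cancel, and $\Psi(p_0-p_1)=0$, so
\[ 0=ra_0(a_1-a_2)\,\Psi(1-t)+ra_1(a_2-a_0)\,\Psi(t). \]
Cramer's rule now gives
\[ \delta r\,a_0a_1=\delta r\,a_0a_2=\delta r\,a_1a_2. \]
Let $a_i=1$, and let $j,k$ be the remaining indices.
Then $\delta ra_j=\delta ra_k=\delta ra_ja_k$, and hence $\delta r\,a_k(1-a_k)=0$.
As $\Lambda_N$ is local, $a_k$ or $1-a_k$ is a unit.
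So either $\delta r_0,\delta r_1,\delta r_2$ are all equal, or two of them vanish.
But $\delta r_0=\delta^2\sigma'(x)\ne0$ by Fact \ref{fact:cancel}.
Therefore
\begin{equation}\label{eq:dichotomy}
\delta^2\sigma'(1-x)=\delta^2\sigma'(t-x)\in\{0,\ \delta^2\sigma'(x)\}.
\end{equation}
Cancelling $\delta^2$ gives $\sigma(1-x)=\sigma(t-x)\in\{0,\sigma(x)\}$.
We now read off the three assertions.

For (1), if $x\notin S_\sigma$ then $\sigma(1-x)=\sigma(x)$, so $\sigma(1-1/x)=0$ and $1/x\in S_\sigma$.

For (2), if $x\in S_\sigma$ then $\sigma(x/t)=\sigma(x)\ne0$ and $\sigma(1-x/t)=\sigma(t-x)=0$.
Thus $t^{-1}S_\sigma\subset S_\sigma$.
The same holds for the witness $1/t$, whence equality.

For (3), if $x\in S_\sigma$ then $\sigma(1-x)\ne\sigma(x)$, so the common value in \eqref{eq:dichotomy} is $0$.
Hence
\[ \delta^2\sigma'(x)\,\tau'(1-x)=\delta^2\sigma'(1-x)\,\tau'(x)=0, \]
and Fact \ref{fact:cancel} yields $\tau'_n(1-x)=0$.
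\end{proof}

\subsection{Construction of the Valuation}

\begin{lemma}[Key Lemma]\label{lem:key}
Let $\Sigma\subset Z$ and $S=\bigcup_{\sigma\in\Sigma}S_\sigma$.
The additive subgroup $M$ of $K$ generated by $S$ is the maximal ideal of a valuation $v=v_\Sigma$ of $K$.
Moreover $\Sigma\subset\I_v^n$, and the group $U_v^1$ is generated by $1-S$.
\end{lemma}
\begin{proof}
Consider the group $G=\{g\in K^\times: gS=S\}$.
It contains $W$, by Lemma \ref{lem:four}(2).
Fix $t\in W$.
The elements $1/t$, $1-t$ and $t/(t-1)=(1-1/t)^{-1}$ are witnesses with product $-1$.
Hence $-1\in G$, that is, $S=-S$.

\medskip\noindent\emph{Step 1: $1-S\subset G$.}
Let $x\in S$, and put $y=xt/(t-1)$, which also lies in $S$.
For $t^*:=t(1-x)$ we have
\[ 1-t^*=(1-t)(1-y). \]
By Lemma \ref{lem:four}(3), $\tau_i(t^*)=\tau_i(t)$ and $\tau_i(1-t^*)=\tau_i(1-t)$ for $i=1,2$.
So $t^*$ is a witness, and $1-x=t^*/t\in G$.

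\medskip\noindent\emph{Step 2: $1\notin M$ and $M\cdot M\subset M$.}
Let $P\subset G$ be the subgroup generated by $1-S=1+S$.
For $g\in P$ and $x\in S$ we have $x/g\in S$, so $g+x=g(1+x/g)\in P$.
By induction, $1+M\subset P$.
As $0\notin P$, this shows that $1\notin M$.
It also shows that $(1+a)M=M$ for all $a\in M$, and hence that $aM\subset M$.

\medskip\noindent\emph{Step 3: if $a\in K\smin M$, then $a^{-1}M\subset M$.}
Let $\sigma\in\Sigma$ and $x\in S_\sigma$.
We show that $x/a\in M$, using Lemma \ref{lem:four}(1) and Step 2.
If $\sigma(a)\ne0$, then $1/a\in S$ because $a\notin S$, and so $x/a\in M$.
If $\sigma(a)=0$, then $\sigma(x/a)\ne0$, so $x/a\in S$ or $a/x\in S$.
The latter is impossible, since it gives $a=x\cdot(a/x)\in M$.

\medskip
By Step 2, $M$ is a proper ideal of the ring $\Oc=\{a\in K: aM\subset M\}$.
By Step 3, every element of $K\smin M$ has its inverse in $\Oc$.
So $\Oc$ is a valuation ring of $K$ with maximal ideal $M$.
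Let $v$ be its valuation.
The group $U_v^1=1+M$ contains $1-S$ and lies in $P$, so it equals $P$.
Finally, if $\sigma\in\Sigma$ and $\sigma(x)\ne0$, then $x$ or $1/x$ lies in $M$, so $x\notin U_v$.
Thus $\Sigma\subset\I_v^n$.
\end{proof}

\begin{lemma}\label{lem:properties}
Let $\Sigma\subset Z$ and $v=v_\Sigma$.
\begin{enumerate}
\item One has $\D_v^n=\D^N_n(\Sigma)$, and this group contains $\tau_1,\tau_2$.
\item If $w$ is a valuation with $\Sigma\subset\I_w^n$, then $v$ is a coarsening of $w$.
If in addition no non-zero convex subgroup of $wK$ lies in $w(\Sigma^\perp)$, then $v=w$.
\item The valuation $v$ satisfies {\rm (V1)}.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Proof of (1).}
Let $\tau\in\D^N_n(\Sigma)$.
For each $\sigma\in\Sigma$, apply Lemma \ref{lem:four}(3) to the pair and the lifts supplied by the definition of $\D^N_n(\Sigma)$.
It shows that $\tau$ vanishes on $1-S_\sigma$.
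These sets generate $U_v^1$, so $\D^N_n(\Sigma)\subset\D_v^n$.
Since $\Sigma\subset Z$, we have $\tau_1,\tau_2\in\D^N_n(\Sigma)$.
Conversely, let $\tau\in\D_v^n$ and $\sigma\in\Sigma\subset\I_v^n$.
As $\tau,\tau_1,\tau_2$ all lie in $\D_v^n$, Lemma \ref{lem:easy}(3) provides the lifts required for $\tau\in\D^N_n(\Sigma)$.

\medskip\noindent\emph{Proof of (2).}
Let $\sigma\in\Sigma$ and $x\in S_\sigma$.
Then $w(x)\ne0$, and $w(x)<0$ would give $\sigma(1-x)=\sigma(x)$.
So $x\in\mf_w$.
It follows that $\mf_v\subset\mf_w$, which means that $v$ coarsens $w$.
The kernel of $wK\to vK$ is the convex subgroup $w(U_v)\subset w(\Sigma^\perp)$, whence the second claim.

\medskip\noindent\emph{Proof of (3).}
Let $\Delta\ne0$ be a convex subgroup of $vK$, and choose $a\in K^\times$ with $0<v(a)\in\Delta$.
Then $a$ is a finite sum of elements of $\bigcup_{\sigma\in\Sigma} S_\sigma$, and some summand $x\in S_\sigma$ has $0<v(x)\le v(a)$.
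So $v(x)\in\Delta$, and $\sigma$ induces a non-zero homomorphism $\Delta\to\Lambda_n$.
Hence $\Delta$ is not $\ell$-divisible.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{A Preliminary Lemma}

To obtain a visible valuation, we enlarge $\Sigma$ to the center of its centralizer.

\begin{lemma}\label{lem:center}
Suppose that $\tau_1,\tau_2\in\gfrak^n(K)$ do not form a C-pair, and let $\Sigma\subset Z(\tau_1,\tau_2)$.
Put $D=\D^N_n(\Sigma)$ and $I=\I^N_n(D)$.
Then $\Sigma\subset I\subset Z(\tau_1,\tau_2)$, and $v=v_I$ is an $n$-visible refinement of $v_\Sigma$ with $(\I_v^n,\D_v^n)=(I,D)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:easy}(3), every valuation $u$ of $K$ satisfies
\begin{equation}\label{eq:maximal}
\D_u^n=D\ \Longrightarrow\ \I_u^n\subset I.
\end{equation}
By Lemma \ref{lem:properties}(1) this applies to $u=v_\Sigma$, so $\Sigma\subset I$.
Since $\tau_1,\tau_2\in D$, the definition of $\I^N_n(D)$ shows that $I\subset Z(\tau_1,\tau_2)$ and that $D\subset\D^N_n(I)$.
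Thus $v=v_I$ is defined, and
\[ D\subset\D^N_n(I)\subset\D^N_n(\Sigma)=D. \]
Hence $\D_v^n=D$ by Lemma \ref{lem:properties}(1).
Now $I\subset\I_v^n\subset I$ by Lemma \ref{lem:key} and \eqref{eq:maximal}.
By Lemma \ref{lem:properties}, $v$ refines $v_\Sigma$ and satisfies (V1) and (V2$'$).
Condition (V3$'$) follows from \eqref{eq:maximal}, so $v$ is $n$-visible by Lemma \ref{lem:visible}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:elements} and \ref{thm:subsets}}

Suppose that $\Sigma\subset\I_v^n$ with $v$ an $n$-visible valuation.
By (V2$'$) there are $\tau_1,\tau_2\in\D_v^n$ which satisfy condition (b) of Theorem \ref{thm:subsets}, and Lemma \ref{lem:easy}(3) gives (a) and (c).
Conversely, (b) and (c) say that $\Sigma\subset Z(\tau_1,\tau_2)$.
Lemma \ref{lem:center} then gives an $n$-visible $v$ with $\Sigma\subset\I_v^n$.
This proves Theorem \ref{thm:subsets}, with or without (a).
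Theorem \ref{thm:elements} is the case $\Sigma=\{\sigma\}$. \qed

\subsection{Proof of Theorem \ref{thm:decomposition}}

Assertion (1) is contained in Lemma \ref{lem:center}.
In the situation of (2), Theorem \ref{thm:subsets} shows that $\Sigma$ lies in some $Z(\tau_1,\tau_2)$.
By Lemma \ref{lem:properties}, $v=v_\Sigma$ and $\D_v^n=D$.
By Lemma \ref{lem:center}, $v$ has a refinement $u$ with $(\I_u^n,\D_u^n)=(I,D)$.
Condition (V3$'$) for $v$ now gives $I=\I_v^n$. \qed

\section{Quasi-Divisorial Valuations}\label{sec:qd}

\subsection{Valuations of Function Fields}

This section uses two textbook results.
We write $\rr$ for the rational rank of an abelian group.

\begin{fact}[{\cite[Theorems 2.4.1 and 3.4.3]{EP}}]\label{fact:classical}
Let $F$ be a field.
\begin{enumerate}
\item {\rm (Approximation.)} Let $w_1,w_2$ be non-trivial valuations of $F$ which are independent, that is, $\Oc_{w_1}\Oc_{w_2}=F$.
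For any $a_i\in F$ and $\gamma_i\in w_iF$, some $x\in F$ satisfies $w_i(x-a_i)>\gamma_i$ for $i=1,2$.
\item {\rm (Abhyankar's inequality.)} If $F|\kappa$ has finite transcendence degree and $w$ is a valuation of $F$, then
\[ \rr(wF/w\kappa)+\trdeg(Fw|\kappa w)\le\trdeg(F|\kappa). \]
If equality holds and $F|\kappa$ is finitely generated, then so are $wF/w\kappa$ and $Fw|\kappa w$.
\end{enumerate}
\end{fact}

A function field $F|\kappa$ of transcendence degree $e\ge1$ is finite over a rational function field $\kappa(T_1,\ldots,T_e)$.
Prolonging the $T_1$-adic and $(1-T_1)$-adic valuations gives two distinct \emph{prime divisors} of $F|\kappa$.
These are valuations, trivial on $\kappa$, with value group $\Z$, whose residue fields are function fields of transcendence degree $e-1$ over $\kappa$.

\begin{lemma}\label{lem:function}
Let $F|\kappa$ be a function field of positive transcendence degree.
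Then $\gfrak^n(F)$ is not a C-set, and $\D_w^n\ne\gfrak^n(F)$ for every non-trivial valuation $w$ of $F$.
\end{lemma}
\begin{proof}
Let $w_1,w_2:F^\times\to\Z$ be distinct prime divisors.
Their rings are maximal subrings of $F$, so they are independent.
By approximation there is $t$ with $w_1(t)=w_2(1-t)=1$.
Then $w_1(1-t)=0$, so the images of $w_1,w_2$ in $\gfrak^n(F)$ do not form a C-pair.

The overrings of $\Oc_w$ form a chain, so they do not include both $\Oc_{w_1}$ and $\Oc_{w_2}$.
Hence $w$ is independent of some $w_i$, and there is $x\in U_w^1$ with $w_i(x)=1$.
The image of $w_i$ therefore lies outside $\D_w^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:qd}}

Let $v$ be any valuation of $K$.
As $k$ is algebraically closed, so is $kv$, and $vk$ is divisible.
Thus $\Gamma=vK/vk$ is torsion-free and $\I_v^n=\operatorname{Hom}(\Gamma,\Lambda_n)$.
Elements of $\Gamma$ which lift a basis of $\Gamma/\ell\Gamma$ are $\Z$-independent, and a homomorphism $\Gamma\to\Lambda_n$ is determined by its values on them.
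So every closed subgroup of $\I_v^n$ has rank at most $\rr(vK/vk)$.
We also recall that a composition $w=w_0\circ v$ gives an exact sequence
\begin{equation}\label{eq:values}
0\to w_0(Kv)/w_0(kv)\to wK/wk\to vK/vk\to0.
\end{equation}

\medskip\noindent$(1)\Rightarrow(2)$.
By (a), the $\sigma_i$ lie in $\I_w^n$ for some $n$-visible $w$.
By (b), $\rr(wK/wk)\ge d-1$.
By (V2), $Kw\ne kw$, so $\trdeg(Kw|kw)\ge1$.

Apply Lemma \ref{lem:center} to $\{\sigma_1\}$.
In view of (c), it shows that $v=v_I$ is $n$-visible with $(\I_v^n,\D_v^n)=(I,D)$.
Since $I=\Lambda_n\cdot\sigma_1\subset\I_w^n$, Lemma \ref{lem:properties}(2) lets us write $w=w_0\circ v$.
By \eqref{eq:values} and Abhyankar's inequality for $w_0$ and for $v$,
\[ d\le\rr(wK/wk)+\trdeg(Kw|kw)\le\rr(vK/vk)+\trdeg(Kv|kv)\le d. \]
So equality holds, and Fact \ref{fact:classical}(2) gives $vK/vk\cong\Z^r$ with $\trdeg(Kv|kv)=d-r$.
Then $\Lambda_n^r\cong I=\Lambda_n\cdot\sigma_1$, and $\sigma_1\ne0$ by (b), so $r=1$.
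As $v$ satisfies (V1), it is quasi-divisorial.

\medskip\noindent$(2)\Rightarrow(1)$.
By Fact \ref{fact:classical}(2), $Kv|kv$ is a function field of transcendence degree $d-1\ge1$.
Hence $v$ is $n$-visible, by Lemma \ref{lem:function}.
The group $\I_v^n$ is generated by
\[ \sigma_1:K^\times\to vK/vk\cong\Z\to\Lambda_n, \]
and $v(\ker\sigma_1)\subset vk+\ell\cdot vK=\ell\cdot vK$.
A convex subgroup of $vK$ which lies in $\ell\cdot vK$ is $\ell$-divisible, hence zero.
So Theorem \ref{thm:decomposition}(2) gives (c).

Let $w_0$ be a composition of $d-2$ successive prime divisors, starting from $Kv|kv$, and put $w=w_0\circ v$.
(If $d=2$, then $w=v$.)
By \eqref{eq:values}, $wK/wk\cong\Z^{d-2}\oplus vK/vk$.
So $\sigma_1$ extends to a basis $\sigma_1,\ldots,\sigma_{d-1}$ of $\I_w^n\cong\Lambda_n^{d-1}$, which gives (b).
Since $Kw|kw$ is a function field in one variable, Lemmas \ref{lem:function} and \ref{lem:easy} provide $\tau_1,\tau_2\in\D_w^n$ which do not form a C-pair, and show that $\I_w^n\subset Z(\tau_1,\tau_2)$.
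By Theorem \ref{thm:subsets}, this gives (a). \qed

\begin{remark}\label{rem:lower}
Theorem \ref{thm:elements} fails if the bound in \eqref{eq:standing} is replaced by $n\le N\le 2n-2<\infty$.
Take $K=k(T)$ with $k$ algebraically closed.
An $n$-visible valuation $v$ has $\trdeg(Kv|kv)=1$ by (V2).
Then $vK=vk$ by Abhyankar's inequality, and $v$ is trivial by (V1).
So $\Ivis^n(K)$ has no non-zero element.
Now consider the following elements of $\gfrak^N(K)$:
\[ \tau_1'=\operatorname{ord}_T,\qquad \tau_2'=\ell^{n-1}\operatorname{ord}_{1-T},\qquad \sigma'=\ell^{n-1}\tau_1'. \]
Clearly $(\sigma',\tau_1')$ is a C-pair, and so is $(\sigma',\tau_2')$ because $\ell^{2n-2}=0$ in $\Lambda_N$.
Yet $T$ is a witness for $(\tau_1')_n,(\tau_2')_n$, and $\sigma'_n\ne0$.
We make no claim about the range $2n-1\le N<4n-3$.
\end{remark}

\end{document}
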